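# Boundary Blow-up for General Toda Systems on Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Toda systems with homogeneous Neumann conditions on compact Riemann surfaces and construct solutions whose components blow up together at boundary points. No symmetry is assumed. For the Cartan matrices $\mathbf C_N$ and $\mathbf G_2$ and generic potentials, asymmetric boundary blow-up occurs exactly at the critical points of an explicit function on the boundary. For $\mathbf A_N$ and $\mathbf B_N$ it occurs at nondegenerate critical points where an explicit inequality holds, and for $SU(3)$ we prove that this inequality is sharp. For every simple Lie algebra, we also realize every mass vector coming from the Weyl group at prescribed boundary points of an arbitrary surface.

## 1. Introduction

Let $(\Sigma,g)$ be a compact connected Riemann surface of area one with smooth nonempty boundary. We study the system
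$$
-\Delta_g u_i=\sum_{j=1}^N a_{ij}\rho_j\Big(\frac{V_je^{u_j}}{\int_\Sigma V_je^{u_j}dv_g}-1\Big)\ \text{ in }\mathring\Sigma,\qquad \partial_\nu u_i=0\ \text{ on }\partial\Sigma .\tag{1.1}
$$
Here $\nu$ is the outer normal, $\rho_i>0$, the $V_i$ are smooth and positive, and $A=(a_{ij})$ is the Cartan matrix of a simple Lie algebra. Such systems arise in the geometry of holomorphic curves and in non-abelian Chern–Simons theory. Choose $d_i>0$ with $(d_ia_{ij})$ symmetric, so that $\langle k,l\rangle=\sum d_ia_{ij}k_il_j$ is a scalar product.

A solution defines measures $\mu_i=\rho_iV_ie^{u_i}dv_g/\int_\Sigma V_ie^{u_i}dv_g$. We say that a sequence of solutions *concentrates at $\xi\in\partial\Sigma$ with mass $2\pi k$* if $\mu_i\rightharpoonup2\pi k_i\delta_\xi$ on $\Sigma$ for all $i$.

A *Weyl mass* is a nonzero vector obtained from $0$ by repeated use of the reflections $k\mapsto k+(1-(Ak)_i)e_i$. Weyl masses correspond to the nontrivial elements of the Weyl group, and they satisfy
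$$
\langle k,k\rangle=2\sum_id_ik_i.\tag{1.2}
$$
For $SU(3)$ there are five: the *partial* masses $(1,0),(0,1)$, the *asymmetric* masses $(1,2),(2,1)$, and the *full* mass $(2,2)$. Jost, Lin and Wang [11] proved that interior local masses are $4\pi$ times these vectors. Hu, Jevnikar and Moon [8] obtained the same list, with factor $2\pi$, on the boundary. For constant coefficients in a disc, Nie [19] identified the interior local masses with the Weyl masses in every rank.

We recall the known constructions. Partial blow-up for (1.1) was obtained by Hu, Ahmedou and Bartsch [7]. Asymmetric blow-up in symmetric planar domains was constructed by Ao and Wang [1], by D'Aprile, Pistoia and Ruiz [3], and by Musso, Pistoia and Wei [18]. These solutions are towers of concentric bubbles. Full interior blow-up is subject to strong necessary conditions [14]. Hu and Zhu [10] built towers for (1.1) at the interior centres of surfaces with a finite rotational symmetry, and left boundary blow-up open. This paper treats that problem.

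The matrices of [10] are tridiagonal with $N\ge2$. Their off-diagonal entries are $-1$, except that
$$
(a_{N-1,N},a_{N,N-1})=(-1,-1),\ (-2,-1),\ (-1,-2),\ (-1,-3)
$$
for $\mathbf A_N,\mathbf B_N,\mathbf C_N,\mathbf G_2$ respectively. For them we take $d_i=1$ for $i<N$. The asymmetric mass of [10] is
$$
k=(1,2,\dots,N-1,n),\qquad n=q(N-1)+1,\qquad q=-a_{N,N-1}.\tag{1.3}
$$
It satisfies $(Ak)_i\le0$ for $i<N$ and $(Ak)_N=n+1$.

Let $G$ be the Neumann Green function with zero mean. For $\xi\in\partial\Sigma$ put $R^g(\xi)=\lim_{p\to\xi}(G(p,\xi)+\frac1\pi\log d_g(p,\xi))$, and let $\kappa_g$ be the geodesic curvature. On $\partial\Sigma$ define
$$
F=\sum_id_ik_i(\log V_i+2\pi R^g),\qquad \kappa=\partial_\nu\log V_N+2\kappa_g .
$$
A *chart at $\xi$* is an isothermal coordinate $z=x+\mathrm iy$, $y\geq 0$, with $z(\xi)=0$. Write $g=e^\varphi|dz|^2$ and
$$
G(z,z')=-\tfrac1{2\pi}\log(|z-z'||z-\bar z'|)+H(z,z'),
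$$
$$
h_i=\log V_i+\varphi,\qquad f_i=h_i+2\pi(Ak)_iH(\cdot,0).
$$
The chart is *adapted* if $\partial_xf_N(0)=0$. For $\mathbf A_N$ and $\mathbf B_N$ we set, in an adapted chart,
$$
\mathcal C(\xi)=\sum_{i=2}^N\Big(d_i\,i(i-1)\,\partial_x^2f_i(0)+\frac{\gamma_{i-1}^2}{2d_i\,i(i-1)}\Big),\qquad \gamma_i=\sum_{j\le i}d_j\,j\,\partial_xf_j(0).
$$
Adapted charts exist, and the sign of $\mathcal C$ does not depend on the choice (Section 2.1).

**Theorem 1.1.** *Let $k$ be given by (1.3), and let $\xi$ be a nondegenerate critical point of $F$. Assume one of the following:*

- *(I) $A=\mathbf A_N$ or $\mathbf B_N$, and $\kappa(\xi)\,\mathcal C(\xi)<0$;*
- *(II) $A=\mathbf C_N$ or $\mathbf G_2$, and $\kappa(\xi)\ne0$.*

*Then there is a family of solutions of (1.1) which concentrates at $\xi$ with mass $2\pi k$.*

**Theorem 1.2.** *Let $k$ be given by (1.3). If a sequence of solutions concentrates at $\xi\in\partial\Sigma$ with mass $2\pi k$, then $F'(\xi)=0$. If $A=\mathbf A_2$, then also*
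$$\kappa(\xi)\,\mathcal C(\xi)\le0.$$
*If $A=\mathbf A_2$ and $\kappa(\xi)\neq0$, then after real translations and dilations of the chart a subsequence of $(\mu_1,\mu_2)$ converges to $(2\pi\delta_0,\ 2\pi\delta_{-1}+2\pi\delta_1)$.*

The last statement shows that for $SU(3)$ the towers of [10] have no boundary analogue where $\kappa\ne0$.

Now let $A$ be any Cartan matrix of a simple Lie algebra. Take distinct points $\xi_1,\dots,\xi_m\in\partial\Sigma$, charts at these points, and Weyl masses $k^1,\dots,k^m$. Let $K_{jj}$ be the function $H$ of the $j$-th chart. For $l\ne j$, let $K_{jl}$ be $G$ written in the $j$-th and $l$-th charts. Put
$$
f_i^j=h_i+2\pi\sum_l(Ak^l)_iK_{jl}(\cdot,0),\qquad \mathsf M_{jl}=\partial_x\partial_{x'}K_{jl}(0,0),
$$
and let $\|\mathsf M\|$ be the operator norm.

**Theorem 1.3.** *Suppose there are signs $s_j=\pm1$ such that, for all $i,j$,*
$$
\partial_xf_i^j(0)=0,\qquad s_j\partial_yf_i^j(0)>0,\qquad s_j\partial_x^2f_i^j(0)>8\pi k_i^j\|\mathsf M\|.\tag{1.4}
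$$
*Then (1.1) has a family of solutions with $\mu_i\rightharpoonup2\pi\sum_jk_i^j\delta_{\xi_j}$ for all $i$.*

Condition (1.4) involves only the 2-jets of the potentials at the $\xi_j$. It can therefore be met on any surface, at any boundary points and for any Weyl masses.

**Corollary 1.4.** *(i) Let $k$ be given by (1.3). On every $\Sigma$ the following holds for an open dense set of potentials. For $\mathbf C_N$ and $\mathbf G_2$, the boundary points of concentration with mass $2\pi k$ are exactly the critical points of $F$; in particular each boundary component contains at least two. For $\mathbf A_2$, they are exactly the critical points with $\kappa\,\mathcal C<0$.*

*(ii) Let all $V_i$ be constant. On the flat disc, $SU(3)$ solutions cannot concentrate at a boundary point with asymmetric mass. However, for every $A$ there are strictly convex planar domains, arbitrarily $C^2$-close to the disc, on which every Weyl mass occurs at a boundary point.*

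**Remark 1.5.** The hypotheses of Theorem 1.1 persist, at a nearby point, under $C^2$-small changes of the potentials. Those of Theorem 1.3 in general do not. We prove the necessity of the sign condition only for $SU(3)$. We do not treat sequences that keep some mass away from the blow-up points.

Theorem 1.1 is proved by a Lyapunov–Schmidt reduction, with a linear theory modelled on [4, 5, 10, 18]. In case (I) the $i$-th component has $i$ peaks on the boundary, near the rescaled zeros of the $(N-i)$-th derivative of a real polynomial $P$. Such configurations are known equilibria of the logarithmic interaction; see Mukhin and Varchenko [17] and Gorin and Marcus [6]. In case (II) the last component is the pull-back of the round metric by a polynomial $P$. In both cases the normal derivative $\kappa$ removes the degeneracy in $P$.

Theorem 1.2 rests on a cubic Pohozaev identity, a variable-coefficient form of the invariants used in [13]. Theorem 1.3 uses degree theory. Localization of the degree at small fixed parameters appears in the work of Hu, Wang and Zhang [9], whose half-disc formula contains the parity we need when $A=\mathbf A_2$. Parity arguments for Toda systems were used in [15].

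**Notations.** $B_r(p)$ is a planar disc, $B_r=B_r(0)$ and $D_r=B_r\cap\{y\ge0\}$. In a chart, measures are identified with their densities with respect to $dx\,dy$. We write $\mathcal H$ for the space of $N$-tuples of $H^1(\Sigma)$ functions of zero mean, and $\|\cdot\|$ for the Dirichlet norm. The notation $a=\tilde O(b)$ means that $|a|\le C_\alpha\varepsilon^{-\alpha}b$ for every $\alpha>0$ and small $\varepsilon$. We pass to subsequences freely and omit their index.

Section 2 contains preliminaries and the approximate solutions. Sections 3 and 4 treat the linear and nonlinear problems, and Section 5 proves the main results. Appendix A contains the error and energy estimates.

## 2. Preliminary

### 2.1. Isothermal coordinates and Green functions

The function $H$ is smooth and symmetric. On $\{y=0\}$ we have $\partial_yH=0$, $\partial_y\varphi=-2\kappa_ge^{\varphi/2}$ and $2\pi R^g=2\pi H(x,x)+\varphi$. By (1.2),
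$$
\begin{gathered}
F(x)=\sum_id_ik_ih_i(x)+\pi\langle k,k\rangle H(x,x),\\
F'(0)=\sum_id_ik_i\partial_xf_i(0),\qquad \partial_yf_N(0)=-e^{\varphi(0)/2}\kappa(\xi).
\end{gathered}\tag{2.1}
$$

A change of chart $z=\tilde z+b\tilde z^2+c\tilde z^3+\cdots$ adds $2\log|dz/d\tilde z|-2(Ak)_i\log|z/\tilde z|$ to $f_i$. It changes $\partial_xf_N(0)$ by $2b(1-n)$, so adapted charts exist. Two adapted charts differ by a dilation and a change with $b=0$. The latter adds $4c(3-(Ak)_i)$ to $\partial_x^2f_i(0)$. Since $\sum_id_i\,i(i-1)(3-(Ak)_i)=0$ for $\mathbf A_N$ and $\mathbf B_N$, the sign of $\mathcal C$ is well defined. When working at one point, we dilate so that the chart covers $D_2$.

Normalizing $\int u_i\,dv_g=0$, we rewrite (1.1) as
$$
u_i=\sum_ja_{ij}G\mu_j,\qquad \mu_i=\lambda_iV_ie^{u_i}dv_g,\qquad \rho_i=\mu_i(\Sigma),\tag{2.2}
$$
with constants $\lambda_i>0$.

### 2.2. Local masses

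In an interior chart, or after even reflection in a boundary chart, solutions of (2.2) with bounded masses satisfy on a disc $B$
$$
\mu_i=\lambda_ie^{\hat h_i+(AU)_i},\qquad U_i(z)=-\frac1{2\pi}\int_B\log|z-z'|\,\mu_i(z'),\qquad \int_B\mu_i\le C.\tag{2.3}
$$
Here $\hat h_i$ and $\nabla\hat h_i$ are uniformly bounded on compact subsets of $B$. For a vector field $X\in C_c^\infty(B)$, integration by parts and symmetrization (compare [20]) give
$$
\sum_id_i\int(\operatorname{div}X+X\cdot\nabla\hat h_i)\mu_i=\sum_{i,j}\frac{d_ia_{ij}}{4\pi}\iint\frac{(X(z)-X(z'))\cdot(z-z')}{|z-z'|^2}\mu_i(z)\mu_j(z').\tag{2.4}
$$

**Lemma 2.1.** *Consider a sequence satisfying (2.3) and discs $B_r(p)$ in a fixed compact subset of $B$. Put $\sigma_i(r)=\int_{B_r(p)}\mu_i$.*

*(a) If $\sigma_i(r)\le\pi$, then $r^2\mu_i\le C$ on $B_{r/2}(p)$.*

*(b) $\operatorname{dist}(\sigma(r),4\pi\mathbb Z^N)\le Cr+C\sum_i\int_{\partial B_r(p)}\sqrt{\mu_i}$.*

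*(c) If $r\to0$ and $\sigma(Rr)-\sigma(r/R)\to0$ for each fixed $R$, then every limit of $\sigma(r)/4\pi$ is an integer solution of (1.2).*

*Proof.* (a) Rescale to the unit disc. Write $\log\mu_i-\hat h_i=2\hat U+S$, where $\hat U\ge0$ is the Dirichlet potential of $\mu_i$. The function $S$ is subharmonic and $e^S\le C\mu_i$, so $S\le C$ on $B_{3/4}$. The Brezis–Merle inequality [2] gives $\int e^{3\hat U}\le C$. Thus $\mu_i$ is bounded in $L^{3/2}(B_{3/4})$, and $\hat U$ is bounded on $B_{1/2}$.

(b) We use holonomy, an idea taken from [11]. Let $\mathsf e_i,\mathsf f_i,\mathsf h_i$ be Chevalley generators with $[\mathsf h_j,\mathsf e_i]=a_{ij}\mathsf e_i$ and $[\mathsf e_i,\mathsf f_j]=\delta_{ij}\mathsf h_i$. They act on the sum of the fundamental representations with $\mathsf e_i^*=\mathsf f_i$. The unitary connection
$$
\tfrac12\sum_i(\partial U_i\,dz-\bar\partial U_i\,d\bar z)\mathsf h_i+\tfrac12\sum_i\sqrt{\mu_i}\,(\mathsf e_i\,dz-\mathsf f_i\,d\bar z)
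$$
has curvature $-\frac14\sum_i\sqrt{\mu_i}(\bar\partial\hat h_i\,\mathsf e_i+\partial\hat h_i\,\mathsf f_i)\,dz\wedge d\bar z$. Its holonomy along $\partial B_r(p)$ differs from the identity by at most the $L^1$ norm of the curvature, which is $O(r)$.

Dropping the second sum changes the holonomy by at most $C\sum_i\int_{\partial B_r(p)}\sqrt{\mu_i}$. The first sum has holonomy $\exp(\pm\frac{\mathrm i}2\sum\sigma_i\mathsf h_i)$, which multiplies the $i$-th highest weight vector by $e^{\pm\mathrm i\sigma_i/2}$.

(c) Integrality follows from (b) at a suitable radius in $[r,2r]$. For (1.2), use (2.4) with $X=z-p$ cut off between the radii $r$ and $2r$. The kernel is uniformly bounded. It equals $1$ if both points lie in $B_{r/R}(p)$, vanishes if both lie outside $B_{Rr}(p)$, and is $O(R^{-2})$ if one lies in each region. ∎

**Lemma 2.2.** *A sequence satisfying (2.3) is locally bounded away from the atoms of its weak limit. There are finitely many atoms, each of the form $4\pi\beta$ with $\beta$ an integer solution of (1.2). If $\lambda_i\to0$, the limit of $\mu_i$ is purely atomic. If all $\lambda_i$ are bounded away from zero, there are no atoms.*

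*Proof.* The first three claims follow from (a), and from (c) with a slowly decreasing radius. At an atom, (1.2) gives $(A\beta)_i\ge2$ for some $i$. The limit of $(AU)_i$ has circular means $-(2(A\beta)_i+o(1))\log r$. By Jensen's inequality its exponential is not integrable, which is impossible if $\lambda_i\geq c>0$. ∎

### 2.3. Approximate solutions

From here to the end of Section 5.1, and in Appendix A, we assume the hypotheses of Theorem 1.1 and use an adapted chart. Let $\varepsilon>0$ be small.

- In case (I), put $\varrho=\varepsilon^2$ and $N'=N$. Let $\mathcal U$ be the set of monic polynomials $P=P_N$ of degree $N$ with simple real roots of sum zero.
- In case (II), put $\varrho=\varepsilon$ and $N'=N-1$. Let $\mathcal M\cong\mathbb R^{N-1}$ be the set of real polynomials $P$ with $P'=nP_{N-1}^q$, where $P_{N-1}$ is real and monic of degree $N-1$ with root sum zero. Let $\mathcal U\subset\mathcal M$ be the open set where $P_{N-1}$ has simple real roots.

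The parameters are $P\in\mathcal U$, $\zeta\in\mathbb R$, and vectors $v_i\in\mathbb R^i$ with $\sum_lv_{il}=0$, for $2\le i\le N'$. They range over a fixed compact set. Denote the ordered roots of $P_i$ by $t_{il}$, and define recursively
$$
\frac{P_{i-1}(t)}{P_i(t)}=\sum_{l=1}^i\frac{w_{il}}{t-t_{il}},\qquad w_{il}=\frac{1+\sqrt\varrho\,v_{il}}i.\tag{2.5}
$$
The roots of $P_{i-1}$ strictly interlace those of $P_i$. For $v=0$ we have $P_{i-1}=P_i'/i$. Put $x_0=\sqrt\varrho\,\zeta$.

Each pair $b=(i,l)$ with $l\le i\le N'$ labels a *simple bubble* in the component $i(b)=i$. It has centre $x_b=x_0+\varepsilon t_{il}$ and polynomial $Q_b=z-x_b$. In case (II) there is also a *large bubble* $b=0$, with $i(0)=N$, centre $x_0$ and $Q_0=\varepsilon^nP((z-x_0)/\varepsilon)$.

Let $n_b=\deg Q_b$. An index $b$ on $a,d,h,u,W$ or $\phi$ stands for $i(b)$. Two bubbles *interact* if $a_{bb'}\ne0$. Distinct interacting simple bubbles are at distance at least $4c\varepsilon$ for some $c>0$. For simple $b$ put $B^b=x_b+D_{c\varepsilon}$.

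Define
$$
\tau_b=\eta_b^2+|Q_b|^2,\qquad \omega_b=1_{D_1}\Delta\log\tau_b=1_{D_1}\frac{4\eta_b^2|Q_b'|^2}{\tau_b^2},\qquad W_i=\sum_ba_{ib}\,G\omega_b .
$$
We take all $\lambda_i$ equal to $\lambda=4n^2e^{-f_N(0)}\varrho^2\varepsilon^{2n-2}$. With $\hat f_i=h_i+2\pi\sum_ba_{ib}n_bH(\cdot,x_b)$, we fix the numbers $\eta_b>0$ by
$$
4n^2\eta_0^2=\lambda e^{\hat f_N(x_0)},\qquad 4\eta_b^2=\lambda e^{\hat f_{i(b)}(x_b)}\,\tau_0(x_b)^{-a_{bN}}\prod_{b'\ne b\text{ simple}}|x_b-x_{b'}|^{-2a_{bb'}} .\tag{2.6}
$$
The factor containing $\tau_0$ is omitted in case (I).

The scale of a simple bubble is $\delta_b=\eta_b$, and that of the large bubble is $\delta_0=\varepsilon$. In case (II), $\eta_0=\varepsilon^n(1+o(1))$. For simple $b$ we have $\delta_b^2\asymp\lambda\varepsilon^{4-2(Ak)_{i(b)}}$. Hence
$$
\delta_b\asymp\varrho\ \text{ if }i(b)=N,\qquad \varepsilon^C\le\delta_b\le C\varepsilon\varrho^2\ \text{ if }i(b)<N.\tag{2.7}
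$$

The logarithmic potential of $\Delta\log\tau_b$ on $\mathbb C$ is $-\log\tau_b$. Therefore
$$
G\omega_b=-\log\tau_b+\int H(\cdot,z')\omega_b(z')+O(\eta_b^2)=-\log\tau_b+2\pi n_bH(\cdot,x_b)+O(\varrho),\tag{2.8}
$$
uniformly on $D_1$ and in $C^2(D_{1/2})$. Outside $D_1$, $G\omega_b$ is bounded. On $D_{1/2}$ the first formula may also be differentiated in $x_b$, $\log\eta_b$ and $P$.

Let $\omega^i=\sum_{i(b)=i}\omega_b$. Lemma A.1 shows that
$$
\mathcal R_i:=\lambda V_ie^{W_i}dv_g-\omega^i\quad\text{satisfies}\quad\|\mathcal R_i\|_{L^1}=\tilde O(\varrho).\tag{2.9}
$$

All these densities are bounded by $\varepsilon^{-C}$. Suppose that $|\omega|\le\varepsilon^{-C}$ and $\|\omega\|_{L^1}=\tilde O(\varepsilon^a)$. Interpolating to $L^p$ with $p$ near $1$, and using the Hölder and Moser–Trudinger inequalities, we get for functions of zero mean with $\|\phi_0\|\le C$
$$
\int|\omega|e^{|\phi_0|}|\phi_1\cdots\phi_j|=\tilde O\big(\varepsilon^a\|\phi_1\|\cdots\|\phi_j\|\big),\qquad\|G\omega\|=\tilde O(\varepsilon^a).\tag{2.10}
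$$

Finally, we introduce the interaction function
$$
\mathcal K=\sum_bd_bn_bh_b(x_b)+\pi\sum_{b,b'}d_ba_{bb'}n_bn_{b'}H(x_b,x_{b'})-\sum_{b\ne b'\text{ simple}}d_ba_{bb'}\log|x_b-x_{b'}|.
$$
Since $w_{il}=P_{i-1}(t_{il})/P_i'(t_{il})$, its last term, including the sign, equals
$$
2\sum_{i=2}^{N'}d_i\sum_l\log w_{il}+\text{(a function of $\varepsilon$)}.\tag{2.11}
$$

## 3. The linearized operator

The first lemma is a special case of a theorem of Montiel and Ros [16]. We include a short proof.

**Lemma 3.1.** *Let $P$ be a nonconstant real polynomial with only real critical points, and let $\omega_P=\Delta\log(1+|P|^2)$. If $\phi\in H^1(\mathbb S^2)$ is even in $y$ and $-\Delta\phi=2\omega_P\phi$, then*
$$
\phi=\alpha\frac{1-|P|^2}{1+|P|^2}+\alpha'\frac{\operatorname{Re}P}{1+|P|^2}\qquad\text{for some }\alpha,\alpha'\in\mathbb R.
$$

*Proof.* In the metric $\omega_P|dz|^2$, each component of $P^{-1}(\mathbb C\setminus\mathbb R)$ is a unit hemisphere. In stereographic coordinates on it, $\phi$ expands in the solutions $r^{|j|}\big(|j|+\frac{1-r^2}{1+r^2}\big)e^{\mathrm ij\vartheta}$. The form $\int(|\nabla\phi|^2-2|\phi|^2)$ is diagonal on these, with values $2\pi|j|(j^2-1)\ge0$. Its sum over all components vanishes, so only $|j|\le1$ occurs. By unique continuation, $\phi$ is the pull-back of a linear function on the sphere. Evenness excludes $\operatorname{Im}P$. ∎

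Put $Y_b=\eta_b^2/\tau_b$ and $Z_b=\eta_b\operatorname{Re}Q_b/\tau_b$, cut off between $D_1$ and $D_2$. These functions have bounded Dirichlet norms and averages $O(\delta_b)$, and
$$
-\Delta Z_b=2\omega_bZ_b+O(\delta_b),\qquad-\Delta Y_b=\omega_b(2Y_b-1)+O(\delta_b).\tag{3.1}
$$
Fix $0\le\chi\in C_c^\infty(B_{1/2}(\mathrm i))$ with integral one. Put $\chi_b=\delta_b^{-2}\chi((z-x_b)/\delta_b)$ and $\psi_b=\chi_b(Z_b-\int\chi_bZ_b)$. Then $\int\psi_b=0$ and $\int\psi_bZ_b\ge c>0$.

**Lemma 3.2.** *For small $\varepsilon$ and $S\in\mathcal H$, there is a unique pair $\phi\in\mathcal H$, $(c_b)$ such that*
$$
\phi_i-\sum_ba_{ib}\,G(\omega_b\phi_b+c_b\psi_b)=S_i,\qquad\int\psi_b\phi_b=0\quad\text{for all }i,b.\tag{3.2}
$$
*It satisfies $\|\phi\|+\sum_b|c_b|=\tilde O(\|S\|)$.*

*Proof.* By the Fredholm alternative it suffices to prove the estimate. Call a quantity *negligible* if it is bounded by a positive power of $\varepsilon$. If the estimate fails, there is a sequence with $\|\phi\|+\sum|c_b|=1$ and $\|S\|$ negligible. Note that the equation with $i=i(b)$ involves only bubbles that interact with $b$.

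**Step 1.** *The numbers $c_b$ and $M_b=\int\omega_b\phi_b$ are negligible.*

Let $b$ be simple, and take the Dirichlet product of the $i(b)$-th equation with $Z_b$. For interacting $b'\neq b$,
$$\int(\omega_{b'}+|\psi_{b'}|)(|Z_b|+Y_b)\le C\delta_b/\varepsilon,$$
so these bubbles contribute negligibly by (2.10). The terms $2\int\omega_bZ_b\phi_b$ cancel by (3.1). Hence $c_b$ is negligible. Testing with $Y_b$ then shows that $M_b$ is negligible.

The same tests work for the large bubble. There a simple bubble $b'$ contributes a bounded multiple of $M_{b'}$ plus a negligible term.

**Step 2.** *Limits at the scale of each bubble.*

Extend $\phi_b|_{D_1}$ to $\mathbb S^2$ by reflection in the real axis and the unit circle. Put $\tilde\phi_b(z)=\phi_b(x_b+\delta_bz)$. Since $M_b\to0$, the Poincaré inequality bounds $\tilde\phi_b$ in $H^1(\mathbb S^2)$. So it converges weakly there, and strongly in every $L^p(\mathbb S^2)$, $p<\infty$.

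For simple $b$, the limit solves the equation of Lemma 3.1 with the polynomial $z$. For $b=0$, it solves that equation with the limit of $P$, away from the roots of $P_{N-1}$. These finitely many points are removable, since they have zero capacity. Let $\alpha_b,\alpha_b'$ be the coefficients given by Lemma 3.1. By the constraint in (3.2), $\alpha_b=0$ implies $\alpha'_b=0$.

**Step 3.** *All $\alpha_b$ vanish.*

Integrating the $i(b)$-th equation against $\omega_b$ gives
$$
\sum_{b'}a_{bb'}\int\omega_{b'}\phi_{b'}\,G\omega_b\to0.
$$
By Step 1, in each term we may subtract from $G\omega_b$ any constant of size $O(|\log\varepsilon|)$. The terms with simple $b'\neq b$ are then negligible, because $\int\omega_{b'}|G\omega_b-G\omega_b(x_{b'})|=\tilde O(\delta_{b'}/\varepsilon)$.

By (2.8), the term $b'=b$ tends to
$$
-2\alpha_b\int_{y>0}\omega_P\frac{1-|P|^2}{1+|P|^2}\log(1+|P|^2),
$$
where $P$ is the polynomial from Step 2. This is a nonzero multiple of $\alpha_b$.

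In case (II), taking $b=0$ first gives $\tilde\phi_0\to0$. For simple $b$ the term $b'=0$ then tends to zero, since $G\omega_b+2\log\varepsilon$ is bounded in $L^2(\omega_0)$. Thus, in both cases, all $\tilde\phi_b$ tend to zero.

**Step 4.** *Contradiction.*

Let $(a^{ij})=A^{-1}$. The matrix $(d_ia^{ij})$ is positive definite, and (3.2) yields
$$
\sum_{i,j}d_ia^{ij}\int\nabla\phi_i\cdot\nabla\phi_j=\sum_bd_b\int\omega_b\phi_b^2+o(1)\to0 .
$$
Together with Step 1, this contradicts the normalization. ∎

## 4. Nonlinear problem

The solutions of (2.2) with $\lambda_i=\lambda$ are the critical points on $\mathcal H$ of
$$
J(u)=\frac12\sum_{i,j}d_ia^{ij}\int\nabla u_i\cdot\nabla u_j-\lambda\sum_id_i\int V_ie^{u_i}dv_g .
$$
For any $u$ we write $\mu_i=\lambda V_ie^{u_i}dv_g$ and $\rho_i=\mu_i(\Sigma)$.

**Proposition 4.1.** *For small $\varepsilon$ there are $\phi$ and $(c_b)$, of class $C^1$ in $(P,v,\zeta)$, with $\|\phi\|+\sum|c_b|=\tilde O(\varrho)$, such that $u=W+\phi$ satisfies*
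$$
u_i=\sum_ja_{ij}G\mu_j+\sum_ba_{ib}c_bG\psi_b,\qquad\int\psi_b\phi_b=0.\tag{4.1}
$$
*At a critical point of $\tilde J(P,v,\zeta)=J(W+\phi)$, all $c_b$ vanish.*

*Proof.* Problem (4.1) is (3.2) with
$$
S_i=\sum_ja_{ij}G\big[\mathcal R_j(1+\phi_j)+\lambda V_je^{W_j}(e^{\phi_j}-1-\phi_j)dv_g\big].
$$
On the ball $\|\phi\|\le\sqrt\varrho$, (2.9) and (2.10) show that $S$ has norm $\tilde O(\varrho)$ and Lipschitz constant $\tilde O(\sqrt\varrho)$. Lemma 3.2, the contraction principle and the implicit function theorem give the first claim.

For any derivative $\mathsf D$ in the parameters,
$$
\mathsf D\tilde J=\sum_bd_bc_b\int\psi_b\,\mathsf Du_b,\qquad\int\psi_b\,\mathsf D\phi_b=-\int\phi_b\,\mathsf D\psi_b.\tag{4.2}
$$
The centres of the simple bubbles, together with $P(0)$ in case (II), are local coordinates on the parameter space. For $\mathsf D=\delta_b\partial_{x_b}$, (2.6) and (2.8) show that $\int\psi_{b'}\mathsf Du_{b'}$ equals $4\int\psi_bZ_b+o(1)$ if $b'=b$, and $o(1)$ otherwise. For $\mathsf D=\partial/\partial P(0)$ these integrals are bounded, and the one with $b'=0$ is $-4\int\psi_0Z_0+o(1)$. So the linear system (4.2) for $(c_b)$ is asymptotically triangular and invertible. ∎

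**Lemma 4.2.** $\nabla_{v,\zeta}(\tilde J+2\pi\mathcal K)=\tilde O(\varrho^{3/2})$.

*Proof.* The derivative $\partial_\zeta$ is $\sqrt\varrho$ times the simultaneous translation of all centres. A derivative in $v$ is $\sqrt\varrho$ times a bounded combination of the $\varepsilon\partial_{x_b}$ with $i(b)<N'$. So it suffices to show $\mathsf D(\tilde J+2\pi\mathcal K)=\tilde O(\varrho)$ for these two kinds of $\mathsf D$.

Put $\dot x_b=\mathsf Dx_b$. Since all $\mathsf D\log\eta_{b'}$ are bounded, $(\mathsf D+\dot x_b\partial_x)W_b$ is bounded on the support of $\psi_b$, and $(\mathsf D+\dot x_b\partial_x)\psi_b$ is bounded in $L^1$. Hence (4.2) gives
$$
\mathsf D\tilde J=-T+\tilde O(\varrho),\qquad T=\sum_bd_b\dot x_bc_b\int\psi_b\,\partial_xu_b .
$$

*Translation.* Let $X$ be $\partial_x$ cut off between $D_1$ and $D_2$. By (4.1),
$$
T=\mathcal P(u):=\sum_id_i\int\big(-\Delta(A^{-1}u)_i+\rho_ie^\varphi-\mu_i\big)X\cdot\nabla u_i .
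$$
The field $X$ is tangent to the boundary. After integration by parts, the Laplacian terms become a quadratic form in $\nabla u$ with coefficients $O(|\nabla X|)$. The last term becomes $\sum d_i\int\mu_i(\operatorname{div}X+X\cdot\nabla h_i)$. Since $\|W\|=\tilde O(1)$, it follows from (2.10) that $\mathcal P(u)=\mathcal P(W)+\tilde O(\varrho)$. By (2.9),
$$
\mathcal P(W)=\sum_bd_b\int\omega_b\,\partial_x(h_b+W_b)+\tilde O(\varrho).
$$
The logarithmic part of $G$ cancels in this sum, by translation invariance and the symmetry of $(d_ia_{ij})$. What remains is $2\pi\mathsf D\mathcal K+\tilde O(\varrho)$.

*One centre.* Let $\mathsf D=\varepsilon\partial_{x_b}$ with $i=i(b)<N'$, and let $X$ be $\varepsilon\partial_x$ cut off in the outer half of $B^b$. Then $|\nabla X|\le C$. By (2.7) and (A.2), on $B^b$,
$$
-\Delta u_i-2\mu_i=2c_b\psi_b+O\Big(1+\sum_je^{\phi_j}\Big),\qquad-\Delta W_i=2\omega_b+O(1).
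$$
Integrated against $X\cdot\nabla u_i$ or $X\cdot\nabla W_i$, the remainders give $\tilde O(\varepsilon^2)$. Thus
$$T=\frac{d_i}2\int(-\Delta u_i-2\mu_i)X\cdot\nabla u_i+\tilde O(\varrho).$$
As before, we integrate by parts, replace $u$ by $W$, and use (2.9). With $\Theta_b=\log(\lambda e^{h_b+W_b}/\omega_b)$, this gives
$$
T=d_i\int\omega_bX\cdot\nabla\Theta_b+\tilde O(\varrho)=2\pi d_i\,\varepsilon\,\partial_x\Theta_b(x_b)+\tilde O(\varrho).
$$
By (A.1), the right side is $2\pi\mathsf D\mathcal K+\tilde O(\varrho)$. ∎

In case (I), define
$$
\theta(P)=\frac{\sum_lt_{Nl}^2}{N(N-1)},\qquad\Psi(P)=\sum_l\frac1{|P'(t_{Nl})|},\qquad\Phi=\tfrac12\mathcal C\theta+d_N\partial_yf_N(0)\Psi .
$$
Comparing coefficients in $P_{i-1}=P_i'/i$ shows that, for $v=0$,
$$
\sum_lt_{il}=0,\qquad\sum_lt_{il}^2=i(i-1)\theta .\tag{4.3}
$$
In case (II), define on $\mathcal M$
$$
\Psi(P)=\frac1{2\pi}\int_{\mathbb R}\log\frac{1+P(t)^2}{t^{2n}}\,dt=\sum_{P(t)=\mathrm i}|\operatorname{Im}t|,\qquad\Phi=d_N\partial_yf_N(0)\Psi .
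$$
The second expression for $\Psi$ follows by factoring $1+P^2=|P-\mathrm i|^2$ on $\mathbb R$. In both cases let
$$\mathcal Q(v,\zeta)=\tfrac12F''(0)\zeta^2-\sum_id_i|v_i|^2,$$
which is a nondegenerate quadratic form.

**Proposition 4.3.** *There are constants $C_\varepsilon$ and a smooth map $v^*(P)$ such that*
$$
-\frac{\tilde J-C_\varepsilon}{2\pi\varrho}\longrightarrow\Phi(P)+\mathcal Q(v-v^*(P),\zeta)
$$
*uniformly on compact sets, together with the first derivatives in $(v,\zeta)$.*

*Proof.* By (2.9) and (2.10), $\tilde J=J(W)+\tilde O(\varrho^2)$. So Lemma A.2 gives $\tilde J(P,0,0)$ up to $o(\varrho)$. By Lemma 4.2, it remains to find the limit of $\varrho^{-1}(\mathcal K(P,v,\zeta)-\mathcal K(P,0,0))$ in $C^1$ with respect to $(v,\zeta)$. The term (2.11) contributes $-\sum d_i|v_i|^2$.

In case (II), the rest of $\mathcal K$ is $F(x_0)$ plus $\varepsilon$ times a smooth function of $(x_0,t,\varepsilon)$. It contributes $\frac12F''(0)\zeta^2$, and we take $v^*=0$.

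In case (I), let $\bar t_i$ be the mean of the $t_{il}$. Expanding (2.5) at infinity gives
$$i(i-1)(\bar t_i-\bar t_{i-1})=\varepsilon\,v_i\cdot t_i.$$
Since $\gamma_N=F'(0)=0$, the linear Taylor term of the rest of $\mathcal K$ is
$$
\varepsilon\sum_i(\gamma_i-\gamma_{i-1})\bar t_i=-\varepsilon^2\sum_{i\ge2}\frac{\gamma_{i-1}}{i(i-1)}\,v_i\cdot t_i .
$$
The quadratic term contributes $\frac12F''(0)\zeta^2$, because $\bar t_i=O(\varepsilon)$. Complete the square with $v_i^*=-\gamma_{i-1}t_i/(2d_i\,i(i-1))$, where $t_i$ is evaluated at $v=0$. By (4.3), this produces the constant $\theta\sum_i\gamma_{i-1}^2/(4d_i\,i(i-1))$. Adding it to the expression in Lemma A.2 gives $\Phi$. ∎

## 5. Proof of main results

### 5.1. Proof of Theorem 1.1

Let $s$ be the sign of $\partial_yf_N(0)$. By (2.1), it is the sign of $-\kappa(\xi)$.

**Step 1.** *The function $s\Phi$ is nonnegative and proper, on $\mathcal U$ in case (I) and on $\mathcal M$ in case (II). Its minimizers lie in $\mathcal U$.*

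In case (I), the hypothesis gives $s\mathcal C>0$. The function $\theta$ diverges if a root escapes to infinity. If the roots stay bounded and two of them collide, then $\Psi$ diverges.

In case (II), suppose that $P\to\infty$ in $\mathcal M$ with $\Psi(P)$ bounded. Let $L\to\infty$ be the largest modulus of a root of $P-\mathrm i$. Then $L^{-n}(P(Lt)-\mathrm i)$ converges to a monic polynomial whose roots are real, have sum zero and are not all zero. Between two consecutive distinct roots, its derivative has a simple zero. But this derivative is $n$ times a $q$-th power with $q\ge2$, a contradiction.

Let $P$ be a minimizer. If $N=2$, then $\mathcal U=\mathcal M$. Otherwise $q=2$, so $P$ is increasing. Varying $P(0)$ gives $\int_{\mathbb R}P/(1+P^2)=0$. Hence $\varpi(t)=\int_t^\infty P/(1+P^2)$ is positive and $O(|t|^{1-n})$ at infinity.

Now vary $P_{N-1}$ in the direction of a polynomial $S$ of degree at most $N-3$. Integration by parts gives $\int\varpi P_{N-1}S=0$. Thus $P_{N-1}$ changes sign at least $N-2$ times, and by parity $N-1$ times. So $P\in\mathcal U$.

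**Step 2.** *The function $\tilde J$ has a critical point.*

Use the variable $w=(v-v^*(P),\zeta)$. Let
$$E=s\Phi-\min s\Phi+s\mathcal Q(w),\qquad E_\varepsilon=-s\frac{\tilde J-C_\varepsilon}{2\pi\varrho}-\min s\Phi.$$
Choose $a>0$ such that $K=\{s\Phi\le\min s\Phi+4a\}$ is a compact subset of $\mathcal U$. Choose $r$ such that $|\mathcal Q|\le a$ for $|w|\le2r$. Let $\chi_1\in C_c^\infty(\mathcal U)$ equal $1$ on $K$, and let $\chi_2$ equal $1$ for $|w|\le r$ and $0$ for $|w|\geq2r$. Put
$$\hat E=E+\chi_1(P)\chi_2(w)(E_\varepsilon-E).$$

By Proposition 4.3, for small $\varepsilon$ we have $|\hat E-E|\le a$, and $|\nabla_w\hat E|\ge c|w|$ for $|w|\ge r/2$. With Step 1, this gives the Palais–Smale condition for a complete product metric.

Let $w=w_++w_-$ be the decomposition into the positive and negative spaces of $s\mathcal Q$, and let $P_*$ be a minimizer of $s\Phi$. On $\{w_-=0\}$ we have $\hat E\ge-a$. On $\{P=P_*,\ w_+=0\}$ we have $\hat E\le a$, and $\hat E\to-\infty$ at infinity. The saddle point theorem, or minimization if the negative space is trivial, gives a critical point with $|\hat E|\le a$. At this point $|w|<r/2$ and $s\Phi\le\min s\Phi+3a$. So $\hat E=E_\varepsilon$ nearby.

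By Proposition 4.1, the corresponding $u=W+\phi$ solves (2.2). Moreover $\|\mu_i-\omega^i\|_{L^1}=\tilde O(\varrho)$, so $\mu_i\rightharpoonup2\pi k_i\delta_\xi$. ∎

### 5.2. Proof of Theorem 1.2

By Lemma 2.1(a), $u$ is locally bounded away from $\xi$. Hence $\lambda_i\to0$, and $\mu_i\to0$ locally uniformly there. Reflect in an adapted chart. Then (2.3) holds on $B_1$, with $\hat h_i\to f_i$ in $C^3(D_{3/4})$. Taking $X=\partial_x$ near $0$ in (2.4) gives $F'(0)=0$.

From now on $A=\mathbf A_2$. Then $\partial_xf_1(0)=\partial_xf_2(0)=0$ and $\mathcal C=2\partial_x^2f_2(0)$.

**Step 1.** *The two scales.*

Let $\delta$ be the smallest radius such that some disc $B_\delta(p)$ has $\mu_1$-mass $\pi$. Then $p,\delta\to0$, and $\mu_1\le C\delta^{-2}$ by Lemma 2.1(a). Let $L_i(r)$ be the mean of $\log\lambda_i+(AU)_i$ on $\partial B_r(p)$. Then
$$2\pi rL_i'=-(A\sigma)_i,\qquad L_i(r)\le C-2\log r,$$
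the second by Jensen's inequality. The mean of $U_j$ on this circle is $-\frac1{2\pi}\int\log\max(r,|z'-p|)\mu_j(z')$. Comparing kernels gives
$$
\mu_i(z)\le Ce^{L_i(r)}\quad\text{if }|z-p|\le r\text{ and }r^2\mu_i\le C\text{ on }B_{r/2}(z).\tag{5.1}
$$
In particular $L_1(\delta)=-2\log\delta+O(1)$.

By Lemma 2.1(c), the iterated limit $\lim_{R\to\infty}\lim\sigma(R\delta)/4\pi$ is $(1,0)$ or $(1,2)$. In the second case $rL_1'\ge-1$ for $r\ge R\delta$, and Jensen's inequality makes the mass of $\mu_1$ unbounded. So the limit is $(1,0)$. Since $\mu_1$ is even, $\operatorname{Im}p=O(\delta)$. We replace $p$ by $\operatorname{Re}p$ and translate it to $0$.

Define $\varepsilon$ by $\sigma_2(\varepsilon)=\pi$, so that $\delta\ll\varepsilon\to0$. Apply Lemma 2.1(c) just below and just above this scale. For large $R$, it shows that $\sigma/4\pi$ is close to $(1,0)$ on $[R\delta,\varepsilon/R]$ and close to $(1,2)$ on $[R\varepsilon,\frac12]$.

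**Step 2.** *Pointwise bounds.*

On these two intervals $(rL_1',rL_2')$ is close to $(-4,2)$ and $(0,-6)$ respectively. Lemma 2.1(a) and (5.1) give, for $|z|=r$ and after enlarging $R$,
$$
\begin{aligned}
&r^2\mu_1\le C\delta/r,&&r^2\mu_2\le C(r/\varepsilon)^3&&\text{on }[R\delta,\varepsilon/R],\\
&r^2\mu_1\le Cr,&&r^2\mu_2\le C(\varepsilon/r)^3&&\text{on }[R\varepsilon,\tfrac12].
\end{aligned}
$$
By Lemma 2.1(b), the deviation of $\sigma/4\pi$ from $(1,0)$, respectively $(1,2)$, has bounded integral with respect to $dr/r$. Therefore $L_1=\log(\delta^2/r^4)+O(1)$ on $[\delta,\varepsilon]$, and $L_1=\log\lambda_1+O(1)$ on $[\varepsilon,\frac12]$. Using $\lambda_1\to0$ and (5.1), we obtain
$$
\begin{gathered}
\delta=o(\varepsilon^2),\qquad \mu_2\le C\frac{\delta+|z|}{\varepsilon^3}\ \text{ on }B_{\varepsilon/2},\\
\mu_1\le\frac{C\delta^2}{(\delta+|z|)^4}\ \text{ on }B_\varepsilon,\qquad \mu_1=o(1)\ \text{ uniformly off }B_\varepsilon.
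\end{gathered}
$$
These bounds give
$$\int_{B_\varepsilon}\Big|\frac1{z-z'}-\frac1z\Big|\mu_1(z')\le\frac{C\delta}{|z|(\delta+|z|)},$$
and the $\mu_2$-integral of the right side is $O(\delta/\varepsilon^2)$. So, for uniformly bounded functions $a$ and $a'$,
$$
\iint\frac{a(z)a'(z')}{z-z'}\mu_2(z)\mu_1(z')=\int\frac{a\mu_2}z\int_{B_\varepsilon}a'\mu_1+o(1).\tag{5.2}
$$

**Step 3.** *Two identities.*

Put $p_i=\partial U_i=-\frac1{4\pi}\int\mu_i(z')/(z-z')$. We have $4\bar\partial p_i=-\mu_i$ and $\partial\mu_i=\mu_i(\partial\hat h_i+2p_i-p_{3-i})$. Direct differentiation gives
$$
\mu_1(\partial\hat h_1-p_2)=\partial\mu_1+4\bar\partial(p_1^2),
$$
$$
\begin{aligned}
\mu_2p_1\partial\hat h_2-\mu_1p_2\partial\hat h_1={}&\tfrac12\partial(p_1\mu_2-p_2\mu_1)\\
&-2\bar\partial\big(p_1\partial p_2-p_2\partial p_1+2p_1p_2(p_1-p_2)\big).
\end{aligned}
$$
Near $\partial B_{1/2}$ we have $\mu_i\to0$ and $p_i\to-k_i/z$ in $C^1$. Since $z^{-2}$ and $z^{-3}$ have no residue, the integrals of both right sides over $B_{1/2}$ tend to zero.

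The integrals of $\mu_1\partial\hat h_1$ over $B_\varepsilon$ and $B_{1/2}$ tend to zero, by evenness and $\partial_xf_1(0)=0$. The first identity and (5.2) therefore give $\int\mu_2/z\to0$. The second identity then gives $\int_{B_{1/2}}\mu_2\,\partial\hat h_2/z\to0$. Combining these limits and taking real parts,
$$
\int_{B_{1/2}}\frac{x\,(\partial_x\hat h_2(z)-\partial_x\hat h_2(0))-y\,\partial_y\hat h_2(z)}{|z|^2}\,\mu_2\longrightarrow0.\tag{5.3}
$$

**Step 4.** *Conclusion.*

The numerator in (5.3) equals
$$
\tfrac12\mathcal C\,x^2+e^{\varphi(0)/2}\kappa(\xi)\,|y|+\big(O(|z|)+o(1)\big)(x^2+|y|).
$$
If $\kappa\,\mathcal C>0$, the quotient has a fixed sign and is bounded away from zero on a small fixed disc. This contradicts (5.3).

If $\kappa\ne0$, then (5.3) gives $\int|y||z|^{-2}\mu_2\le C$. After rescaling by $\varepsilon$, the limit of $\mu_2$ is therefore supported on the real axis. It has total mass $8\pi$, and by Step 2 it has no mass near $0$. By Lemma 2.1(a) and (c) it consists of atoms. Each has mass $4\pi$ by (1.2), since $\mu_1$ vanishes there in the limit. The two atoms are opposite because $\int\mu_2/z\to0$. Halving the reflected masses gives the last claim. ∎

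### 5.3. Proof of Theorem 1.3

Take all $\lambda_i=\lambda$, and fix a small $r>0$. Let $\Omega_j$ be the half-disc $D_{2r}$ in the $j$-th chart. Let $\Omega=\bigcup\Omega_j$, and let $\Omega'$ be the union of the half-discs $D_r$. Consider the open set
$$
\mathcal O=\big\{\mu\in L^2(\Sigma)^N:\ |\mu_i(\Omega_j)-2\pi k_i^j|<1,\ \ |\mu_i|(\Sigma\setminus\Omega')<1\ \text{ for all }i,j\big\}.
$$

**Step 1.** *A homotopy of compact maps.*

For $0\le t\le1$ put
$$
\mathcal T_t(\mu)_i=\lambda\,(1-t\,1_{\Sigma\setminus\Omega})\,V_i\,e^{(AG\mu)_i}.
$$
Fixed points of $\mathcal T_0$ solve (2.2). The map $\mathcal T_1$ takes values in $L^2(\Omega)^N$, so we may restrict to this space without changing the degree.

Identify $L^2(\Omega_j)$ with the even functions on $B_{2r}$, and let $\Gamma\mu=-\frac1{2\pi}\int_{B_{2r}}\log\frac{|z-z'|}{2r}\,\mu(z')$. On the $j$-th disc write $\mathcal T_1(\mu)_i=\lambda\exp(\hat h_i^j[\mu]+(A\Gamma\mu)_i)$. For $1\le t\le2$ put
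$$
\mathcal T_t(\mu)_i=\lambda\exp\big((2-t)\hat h_i^j[\mu]+(t-1)s_j|z|^2+(A\Gamma\mu)_i\big).
$$

**Step 2.** *As $\lambda\to0$, fixed points in $\overline{\mathcal O}$ converge to $2\pi\sum_jk^j\delta_{\xi_j}$, uniformly in $t$.*

The kernels are bounded below, and bounded above by $\frac1\pi|\log\operatorname{dist}|+C$. The mass outside $\Omega'$ is at most $1$ and $4/\pi<2$. So Jensen's inequality bounds $\mu_i/\lambda$ in $L^2$ on compact sets disjoint from $\overline{\Omega'}$. Hence $\mu_i\le C\lambda$ on such sets.

By Lemma 2.2, the limit in the $j$-th chart is an atomic measure $2\pi\bar\mu^j$ supported in $\overline{D_r}$, and the total mass of $\bar\mu^j$ is an integer vector. By the definition of $\mathcal O$, this vector is $k^j$.

Use (2.4) on each disc, with $X=z$ on $B_{3r/2}$. By (1.2), the divergence term cancels the right side in the limit. Multiplying by $s_j$ and summing over $j$, we find that a convex combination of
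$$
I=\sum_{i,j}s_jd_i\int z\cdot\nabla\hat h_i^j\,d\bar\mu_i^j\qquad\text{and}\qquad2\sum_{i,j}d_i\int|z|^2d\bar\mu_i^j
$$
vanishes. Here the limiting coefficients are
$$
\hat h_i^j=f_i^j+2\pi\sum_{i',l}a_{ii'}\int\big(K_{jl}(\cdot,z')-K_{jl}(\cdot,0)\big)d\bar\mu^l_{i'}(z')+\text{const}.
$$
Put $\ell_i^j=\int x\,d\bar\mu_i^j$ and $\Lambda=\sum_{i,j}\int(x^2+y)\,d\bar\mu_i^j$. The kernels $K_{jl}$ satisfy the Neumann condition in both variables, so Taylor expansion gives
$$
I=\sum_{i,j}s_jd_i\int\big(\partial_yf_i^j(0)\,y+\partial_x^2f_i^j(0)\,x^2\big)d\bar\mu_i^j+2\pi\sum_{j,l}s_j\mathsf M_{jl}\langle\ell^j,\ell^l\rangle+O(r\Lambda).
$$
The eigenvalues of $A$ are less than $4$. Hence $\langle\ell^j,\ell^j\rangle\le4\sum_id_ik_i^j\int x^2d\bar\mu_i^j$. By (1.4), $I\ge c\Lambda$ if $r$ is small. Thus $\Lambda=0$, as claimed.

For small $\lambda$ there are therefore no fixed points on $\partial\mathcal O$. For fixed $\lambda$, the fixed points in $\overline{\mathcal O}$ are bounded in $L^\infty$, by the last claim of Lemma 2.2. So the Leray–Schauder degree of $\mathrm{Id}-\mathcal T_t$ in $\mathcal O$, intersected with a large ball, is independent of $t$. It suffices to prove that this degree is odd.

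**Step 3.** *Reduction to radial functions.*

At $t=2$ the discs decouple. By excision, the degree is a product of $m$ factors. Each is the degree, on even functions, of the fixed point problem
$$
\mathcal T(\mu)_i=\lambda\exp\big(\pm|z|^2+(A\Gamma\mu)_i\big)\quad\text{on }B_{2r},
$$
in the set where $|\int\mu_i-4\pi k_i|<2$ and $\int_{B_{2r}\setminus B_r}|\mu_i|<2$, with $k=k^j$. The argument of Step 2 applies to all fixed points of $\mathcal T$ in this set, even or not. The map commutes with $O(2)$.

We use a classical fact (see [12, 15]). If a compact map commutes with an orthogonal involution, its degree in an invariant open set is congruent mod $2$ to the degree of its restriction to the fixed subspace. Indeed, after a generic equivariant finite-dimensional approximation, the remaining zeros come in pairs.

Apply this first to the reflection, and then successively to the rotations by $\pi,\pi/2,\dots$. For every $p$, our degree has the parity of the degree on $\mathbb Z_{2^p}$-invariant functions. As $p\to\infty$, averaging over $\mathbb Z_{2^p}$ converges to radial averaging, uniformly on compact subsets of $L^2$. Since $\mathcal T$ is compact, for large $p$ this degree equals the degree on radial functions.

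Radial measures of bounded mass have bounded potentials away from $0$, so they can concentrate only there. By Lemma 2.2, we may therefore remove the term $\pm|z|^2$ by a homotopy, and drop the constraint on $B_{2r}\setminus B_r$.

**Step 4.** *The radial degree.*

Consider radial solutions of $\mu_i=\lambda_ie^{(A\Gamma\mu)_i}$ with total mass $4\pi\beta$. They have $\Gamma\mu=0$ on $\partial B_{2r}$. Integrating the radial derivative of $|z|^2\sum d_i\mu_i$ gives
$$
2r^2\sum_id_i\lambda_i=2\sum_id_i\beta_i-\langle\beta,\beta\rangle.\tag{5.4}
$$
So $\beta$ and all $\lambda_i$ are bounded a priori.

For $k\in\mathbb Z^N$ and all $\lambda_i=\lambda$ small, let $\deg(k)$ be the degree in the set where $|\int\mu_i-4\pi k_i|<2$ for all $i$. Deforming $\lambda$ to $0$ gives $\deg(0)=1$. By (5.4) and Lemma 2.2, $\deg(k)=0$ unless $k$ satisfies (1.2).

Now fix $i$, keep $\lambda_j=\lambda$ for $j\ne i$, and increase $\lambda_i$ until (5.4) has no solution. By Lemma 2.2, the solutions stay bounded along this homotopy, and $\beta_j$ stays close to $\mathbb Z$ for $j\ne i$. Therefore
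$$
\sum_{c\in\mathbb Z}\deg(k+ce_i)=0 .
$$
If $k$ satisfies (1.2), the only other possible solution of (1.2) on this line is its reflection $k+(1-(Ak)_i)e_i$. So each reflection changes the sign of the degree. Hence $\deg(k)=\pm1$ for every Weyl mass.

The degree in Step 2 is thus odd. For every small $\lambda$, $\mathcal T_0$ has a fixed point in $\mathcal O$, and Step 2 gives its limit. ∎

### 5.4. Proof of Corollary 1.4

(i) Consider the potentials for which $F$ is a Morse function and, at its critical points, $\kappa\ne0$ and (for $\mathbf A_2$) $\mathcal C\neq0$. This set is open. It is also dense. Indeed, once $F$ is Morse, we can adjust $\partial_\nu V_N$ freely. For $\mathbf A_2$ we can also adjust $\partial_x^2\log V_2$, compensating in $V_1$ so that $F$ is unchanged. Now apply Theorems 1.1 and 1.2.

(ii) Let $\mathcal F$ map the upper half-plane conformally onto a planar domain of area one. In this chart $\varphi=\log|\mathcal F'|^2$ and $H(z,z')=H_0(z)+H_0(z')+\text{const}$, where
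$$
H_0(z)=\frac1{2\pi}\int_{y'>0}\log(|z-z'||z-\bar z'|)\,e^{\varphi(z')} .
$$
In particular $\mathsf M=0$.

For the disc, $\mathcal F'=c(z+\mathrm i)^{-2}$. Since $R^g$ is constant, $\varphi+4\pi H_0$ is constant on $\mathbb R$. For $k=(1,2)$ this gives $f_2(x)=\log(1+x^2)+\text{const}$. Thus $\mathcal C>0$ and $\kappa>0$, and Theorem 1.2 excludes concentration. The mass $(2,1)$ is excluded by exchanging the components.

Next take
$$\mathcal F'=c(z+\mathrm i)^{-2}\exp\Big(\frac{\mathrm i\epsilon^{5/2}}{z+\mathrm i\epsilon}\Big),$$
with $c$ normalizing the area. As $\epsilon\to0$ the exponent tends to zero in $C^1$. So the domains converge to the disc in $C^2$ and are strictly convex. The functions $\varphi$ and $H_0$ are even in $x$, and $\partial_y\varphi(0)<0$. Moreover $\partial_x^2\varphi(0)=-4-4\epsilon^{-1/2}$, while $\partial_x^2H_0(0)$ stays bounded. For small $\epsilon$, (1.4) therefore holds with $m=1$ and $s_1=-1$ for each of the finitely many Weyl masses. ∎

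## Appendix A. Technical estimates

Recall that $\Theta_b=\log(\lambda e^{h_b+W_b}/\omega_b)$.

**Lemma A.1.** *For simple $b$ we have $\Theta_b(x_b)=O(\varrho)$, and $|\nabla^j\Theta_b|\le C\varepsilon^{-j}$ on $B^b$ for $j=1,2$. If $b$ does not interact with a large bubble, then*
$$
d_b\,\varepsilon\,\partial_x\Theta_b(x_b)=\varepsilon\,\partial_{x_b}\mathcal K+O(\varrho).\tag{A.1}
$$
*Moreover, (2.9) holds.*

*Proof.* By (2.8), in $C^2(B^b)$,
$$
\Theta_b=\log\frac{\lambda}{4\eta_b^2}+\hat f_{i(b)}-\sum_{b'\ne b}a_{bb'}\log\tau_{b'}+O(\varrho).
$$
Simple bubbles satisfy $\eta_{b'}^2/\varepsilon^2=O(\varrho)$. With (2.6), this gives the claims on $\Theta_b$.

If $i(b)<N$, it follows from (2.7) that $\int_{B^b}\omega_b|e^{\Theta_b}-1|=O(\varrho)$.

Let $i(b)=N$ in case (I). The function (2.11) of the $t_{il}$ is stationary wherever $v=0$, and the $t_{il}$ are within $O(\varepsilon)$ of such a configuration. So $\partial_{x_b}\mathcal K=O(1)$. Also $\partial_y\Theta_b(x_b)=O(1)$, since each $\tau_{b'}$ is even in $y$. Therefore
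$$|\Theta_b|\le C\big(\varrho+|z-x_b|+\varepsilon^{-2}|z-x_b|^2\big)\quad\text{on }B^b,$$
and $\int_{B^b}\omega_b|e^{\Theta_b}-1|=\tilde O(\varrho)$.

For $i\le N'$, on the part of $D_1$ outside the sets $B^b$ with $i(b)=i$,
$$
\lambda e^{h_i+W_i}\le C\lambda\,(\varepsilon+|z-x_0|)^{-2(Ak)_i}.\tag{A.2}
$$
This is $O(\lambda)$ for $i<N$. For $i=N$ in case (I), it is bounded and has integral $O(\varepsilon^2)$. Outside $D_1$ all densities are $O(\lambda)$. A simple bubble has mass $O(\delta_b^2/\varepsilon^2)=O(\varrho)$ outside $B^b$.

For the large bubble, $Q_0'=n\prod_{i(b)=N-1}(z-x_b)^q$. So (2.6) and (2.8) give $\Theta_0=\Theta'+\Theta''$ on $D_1$, where
$$
\Theta'=\hat f_N-\hat f_N(x_0)+O(\varrho),\qquad\Theta''=q\sum_{i(b)=N-1}\log\Big(1+\frac{\delta_b^2}{|z-x_b|^2}\Big).\tag{A.3}
$$
The zeros of $\omega_0$ cancel the poles of $e^{\Theta''}$. Hence
$$\int\omega_0(e^{\Theta''}-1)\le C\max_{i(b)=N-1}\delta_b^2/\varepsilon^2\le C\varrho^4.$$
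Finally, $\Theta'$ is bounded and $\int\omega_0|\Theta'|=O(\varepsilon)$. These estimates prove (2.9). ∎

**Lemma A.2.** *For $v=0$ and $\zeta=0$ there is a constant $C_\varepsilon$, independent of $P$, such that*
$$
J(W)=C_\varepsilon-2\pi\varrho\Big(d_N\partial_yf_N(0)\Psi(P)+\frac{\theta(P)}2\sum_id_i\,i(i-1)\partial_x^2f_i(0)\Big)+o(\varrho).
$$
*The term containing $\theta$ is omitted in case (II).*

*Proof.* **Step 1.** *In case (I), the last component may be replaced by a large bubble.*

Let $Q_0=\varepsilon^NP(z/\varepsilon)$ and $\eta_0=\varepsilon^{N+1}$. Define $W^*$ by replacing $\omega^N$ with the corresponding $\omega_0$. Since the chart is adapted, (2.6) and (4.3) give
$$\eta_b=\frac{\varepsilon^2}{|P'(t_{Nl})|}\big(1+O(\varepsilon^2)\big)\quad\text{for }b=(N,l).$$
Thus $\omega_0=\omega_b\big(1+O(\varepsilon^2+|z-x_b|/\varepsilon)\big)$ on these sets $B^b$. Elsewhere $\omega_0\le C\varepsilon^{2N+2}(\varepsilon+|z|)^{-2N-2}$. Using $\int y\,\omega_b=2\pi\eta_b(1+o(1))$, we obtain
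$$
\|\omega_0-\omega^N\|_{L^1}=O(\varepsilon),\qquad\int y\,\omega_0=2\pi\varrho\,\Psi(P)+o(\varrho),\qquad\int(y+|z|^2)^2\omega_0=\tilde O(\varrho^2).\tag{A.4}
$$

On $\mathbb C$, the measure $\Delta\log\tau_0$ is a superposition of the counting measures of the fibres of $Q_0$. Each fibre has sum zero, so $\int x\,\omega_0=O(\eta_0^2)$. This holds in case (II) as well.

Hence (2.8) and (A.3) hold for $\omega_0$, now with $\Theta'=O(\varrho+y+|z|^2)$. The proof of Lemma A.1 then gives (2.9) for $W^*$. By (2.10), $J'(W)$ and $J'(W^*)$ are $\tilde O(\varepsilon^2)$, $\|W-W^*\|=\tilde O(\varepsilon)$, and $J'''=\tilde O(1)$ on the segment between them. The trapezoid rule yields $J(W)-J(W^*)=\tilde O(\varepsilon^3)$.

So in both cases we may assume that the last component is one large bubble, with $Q_0'=n\prod_{i(b)=N-1}(z-x_b)^q$.

**Step 2.** *Splitting the energy.*

The bounds in Lemma A.1 and (A.4) give
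$$\lambda\int V_ie^{W_i}dv_g=\sum_{i(b)=i}\int\omega_b(1+\Theta_b)+o(\varrho).$$
The quadratic part of $J(W)$ is $\frac12\sum_bd_b\int\omega_bW_b$. Using the first formula in (2.8), we get $J(W)=J_1-J_2+o(\varrho)$, where
$$
J_1=\sum_bd_b\int\omega_b\Big(\log\frac{\omega_b}\lambda-1+\frac12\sum_{b'}a_{bb'}\log\tau_{b'}\Big),
$$
$$
J_2=\sum_id_i\int h_i\,\omega^i+\frac12\sum_{i,j}d_ia_{ij}\iint H\,\omega^i\omega^j .
$$

**Step 3.** *Up to $o(\varrho)$, $J_1$ is independent of $P$.*

We may extend the integrals to the half-plane, with error $o(\varrho)$. We have
$$\log\omega_b+\log\tau_b=\log(4\eta_b^2/\tau_b)+\log|Q_b'|^2.$$
By a change of variables, the $\omega_b$-integral of the first term depends only on $n_b$. The second term vanishes for simple $b$.

Since $\int\omega_b\log\tau_0=\int\omega_0\log\tau_b$, the interactions with the large bubble add up to $-qd_N\sum_{i(b)=N-1}\int\omega_0\log\tau_b$. Together with $d_N\int\omega_0\log|Q_0'|^2$, they give a constant minus $d_N\int\omega_0\Theta''$, and this last term is $o(\varrho)$.

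By (2.7), the interactions between simple bubbles equal $-4\pi\sum_{i<N}\sum_l\log w_{il}$ plus a function of $\varepsilon$, up to $o(\varrho)$. Since $w_{il}=1/i$, this does not depend on $P$.

**Step 4.** *Expansion of $J_2$.*

We have $\int x\,\omega^i=o(\varrho)$, and $H$ satisfies the Neumann condition in each variable. Taylor expansion at $0$ therefore gives
$$
J_2=\text{const}+\sum_id_i\int\Big(\partial_yf_i(0)\,y+\tfrac12\partial_x^2f_i(0)\,x^2\Big)\omega^i+o(\varrho).
$$
For $i<N$, $\int y\,\omega^i=o(\varrho)$.

In case (I), (4.3) gives $\int x^2\omega^i=2\pi\varrho\,i(i-1)\theta+o(\varrho)$, and (A.4) completes the proof.

In case (II), the second moments are $O(\varepsilon^2)$. Green's formula gives $\int_{y>0}y\,\omega_P=2\pi\Psi(P)$, so $\int y\,\omega_0=2\pi\varepsilon\Psi(P)+o(\varepsilon)$. ∎

## References

[1] W. Ao, L. Wang, *New concentration phenomena for SU(3) Toda system*, J. Differential Equations 256 (2014).

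[2] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).

[3] T. D'Aprile, A. Pistoia, D. Ruiz, *Asymmetric blow-up for the SU(3) Toda system*, J. Funct. Anal. 271 (2016).

[4] M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. Partial Differential Equations 24 (2005).

[5] P. Esposito, M. Grossi, A. Pistoia, *On the existence of blowing-up solutions for a mean field equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005).

[6] V. Gorin, A. Marcus, *Crystallization of random matrix orbits*, Int. Math. Res. Not. (2020).

[7] Z. Hu, M. Ahmedou, T. Bartsch, *Partial blow-up phenomena in the SU(3) Toda system on Riemann surfaces*, arXiv:2408.17372.

[8] Z. Hu, A. Jevnikar, S.-H. Moon, *On solutions for singular Toda system on surfaces with boundary*, arXiv:2610.36548.

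[9] Z. Hu, H. Wang, L. Zhang, *Degree formulas for singular Toda systems of Keller–Segel type on Riemann surfaces with boundary*, arXiv:2612.00743.

[10] Z. Hu, M. Zhu, *Blow-up solutions for general Toda systems on Riemann surfaces*, arXiv:2602.04777.

[11] J. Jost, C.-S. Lin, G. Wang, *Analytic aspects of the Toda system II*, Comm. Pure Appl. Math. 59 (2006).

[12] M. A. Krasnosel'skii, P. P. Zabreiko, *Geometrical Methods of Nonlinear Analysis*, Springer, 1984.

[13] C.-S. Lin, J. Wei, D. Ye, *Classification and nondegeneracy of SU(n+1) Toda system with singular sources*, Invent. Math. 190 (2012).

[14] C.-S. Lin, J. Wei, C. Zhao, *Sharp estimates for fully bubbling solutions of a SU(3) Toda system*, Geom. Funct. Anal. 22 (2012).

[15] A. Malchiodi, D. Ruiz, *On the Leray–Schauder degree of the Toda system on compact surfaces*, Proc. Amer. Math. Soc. 143 (2015).

[16] S. Montiel, A. Ros, *Schrödinger operators associated to a holomorphic map*, Lecture Notes in Math. 1481, Springer, 1991.

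[17] E. Mukhin, A. Varchenko, *Critical points of master functions and flag varieties*, Commun. Contemp. Math. 6 (2004).

[18] M. Musso, A. Pistoia, J. Wei, *New blow-up phenomena for SU(n+1) Toda system*, J. Differential Equations 260 (2016).

[19] Z. Nie, *Analysis of blowup masses in constant-coefficient Toda systems: W-invariants and Weyl orbits*, arXiv:2610.38905.

[20] H. Ohtsuka, T. Suzuki, *Blow-up analysis for SU(3) Toda system*, J. Differential Equations 232 (2007).
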